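\documentclass{amsart}
\usepackage{amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Hy{\mathbb{H}}
\newcommand\PSL{\operatorname{PSL}_2}
\newcommand\Bi{Bi(m)}
\newcommand\hBi{\widehat{Bi}(m)}
\newcommand\leg[2]{\bigl(\tfrac{#1}{#2}\bigr)}

\title{Bianchi groups modulo reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The quotient of a hyperbolic lattice by its reflection subgroup measures how far the lattice is from being reflective. We give a closed formula for the Euler characteristic of this quotient for the Bianchi groups and their extensions, and list all the cases in which the quotient is virtually abelian. In every other case it virtually maps onto a non-abelian free group.
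\end{abstract}
\maketitle

\section{Introduction}

Reflections have served to describe the groups $\Bi$ since 1892, when Bianchi \cite{Bia} found that for $m\le19$, $m\ne14,17$, they generate a subgroup of finite index. Almost a century later Vinberg \cite{Vin} related this property to the class group of $\Q[\sqrt{-m}]$, and further examples and restrictions were obtained by Shaiheev \cite{Sha} and Shvartsman \cite{Shv}. Ruzmanov \cite{Ruz} discovered Bianchi groups $\Gamma$ whose quotient $H=\Gamma/\Gamma_r$ by the reflection subgroup is an infinite group of motions of a horosphere. Belolipetsky and Mcleod \cite{BM} completed the classification of both kinds, the reflective and the quasi-reflective ones. They reduced the problem to $882$ fields by a spectral inequality, and settled these by a computer calculation based on class groups and Vinberg's algorithm.

Related lists are known for quadratic forms. The isotropic reflective forms of signature $(3,1)$ appear in \cite{SW}, and a list which includes the anisotropic ones is announced in \cite{Kir}. For ternary forms Nikulin \cite{Nik00} also treated the remaining way for $H$ to be virtually abelian, namely that $H$ is infinite and preserves a geodesic. Brandhorst, Kirschmer and Mezzedimi \cite{BKM} classified the even hyperbolic lattices with virtually abelian quotient by the group of $2$-reflections, which is in general much smaller than the full reflection group.

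For the Bianchi groups outside the lists of \cite{BM}, the classification says little about the size of $H$. It may be virtually cyclic, as the periodic diagram drawn there for $m=35$ suggests, or it may be much bigger. In this paper we compute the Euler characteristic $\chi(H)$ exactly, for every $m>3$ and every group with reflections between $\PSL(O_m)$ and the extended Bianchi group. Its sign decides whether $H$ is finite, infinite virtually abelian, or large. This leads to the complete list of the virtually abelian cases, and to a sharp linear lower bound for $-\chi(H)$ when $\Gamma=\Bi$. The three theorems of \cite{BM} are recovered along the way, with the algorithm replaced by an evaluation of Legendre symbols.

We express $\chi(H)$ as a sum over the intersections of mirrors. This is an equivariant version of Zaslavsky's count of chambers \cite{Zas}, close to Brown's formula \cite{Bro}. The planes are handled by Siegel's theorem, the lines by an analysis of the cusps as in \cite{Vin}, and the points by gluing of lattices \cite{Nik79}. Fixed surfaces of involutions of Bianchi orbifolds were used earlier by Rohlfs \cite{Roh} to estimate cohomology, and an arithmetic count of central symmetries is an ingredient of \cite{Nik00}. We do not consider the other maximal lattices commensurable with $\Bi$.

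The results are stated in Section~\ref{s:main}. Section~\ref{s:lat} describes the roots of the lattice of Hermitian matrices, and Section~\ref{s:top} contains the topological part of the argument. In Section~\ref{s:fin} we find the values of $m$ for which our formula is non-negative. Its terms are derived in Section~\ref{s:tech}, and the proofs are completed in Section~\ref{s:proofs}.

\section{The statement of the main results}\label{s:main}

Let $m$ be a square-free positive integer, $O_m$ the ring of integers of $K_m=\Q[\sqrt{-m}]$, and $-D$ its discriminant. Let $t$ be the number of primes dividing $D$, and $\omega$ the number of odd ones. The letter $p$ always denotes a prime. As in \cite{Vin,BM}, we put $\Bi=\operatorname{PGL}_2(O_m)\rtimes\langle\tau\rangle$, where $\tau$ is complex conjugation, and write $\hBi$ for the maximal discrete group of isometries of $\Hy^3$ containing it.

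A reflection in $\hBi$ is defined by a primitive Hermitian matrix $e$ over $O_m$, and we call $d=-\det e$ its \emph{norm}. (It is a $2d$-reflection in the terminology of \cite{BM}.) For $\PSL(O_m)\le\Gamma\le\hBi$, let $S(\Gamma)$ be the set of norms of the reflections in $\Gamma$, and let $\Gamma_r$ be the subgroup which these reflections generate. By \cite[Lemma 6.1]{BM}, we have $S(\Bi)=\{1,m\}$ for $m>1$.

We identify $H(\Gamma)=\Gamma/\Gamma_r$ with the stabiliser in $\Gamma$ of a fundamental polyhedron of $\Gamma_r$. The group $\Gamma$ is \emph{reflective} if $H(\Gamma)$ is finite. If $H(\Gamma)$ is infinite, then $\Gamma$ is \emph{quasi-reflective} when $H(\Gamma)$ preserves a horosphere, and is \emph{of loxodromic type} when $H(\Gamma)$ preserves a geodesic. These are exactly the cases in which $H(\Gamma)$ is virtually abelian. (Nikulin's hyperbolic type \cite{Nik00} asks for a virtually invariant hyperplane, which in $\Hy^3$ is a different condition.) A group is \emph{large} if a finite index subgroup maps onto a non-abelian free group.

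\begin{theorem}\label{t:class}
For $\Gamma=\Bi$ or $\hBi$ the group $H(\Gamma)$ is large, with exactly the following exceptions.
\[
\begin{array}{c|l|l|l}
\Gamma&\text{reflective}&\text{quasi-reflective}&\text{of loxodromic type}\\\hline
\Bi&m\le19,\ m\ne14,17&14,17,23,31,39&21,35,43,51\\
\hBi&m\le21,\ m=30,33,39&23,31&22,34,35,43,51,55
\end{array}
\]
\end{theorem}

The reflective and quasi-reflective columns are those of \cite{BM}. The next theorem covers the intermediate groups. Its case $S=\{1\}$ belongs to the setting of \cite{BKM}.

\begin{theorem}\label{t:inter}
Let $\PSL(O_m)\le\Gamma\le\hBi$ and $S=S(\Gamma)\ne\emptyset$. If $S=S(\Bi)$ or $S(\hBi)$, then $\Gamma$ has the same type as $\Bi$ or $\hBi$, respectively. Otherwise $H(\Gamma)$ is large, except that $\Gamma$ is
\begin{enumerate}
\item reflective for $m=1,3$, and for $m=21$, $S=\{1,2,21\}$;
\item quasi-reflective, with $H(\Gamma)$ virtually cyclic, for $m=2,7,11,19$, $S=\{1\}$, and for $m=5,6$, $S=\{1,2\}$;
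\item of loxodromic type for $m=21$, $S=\{1,3,21\}$.
\end{enumerate}
\end{theorem}

Let $\chi$ denote the rational Euler characteristic of a group, so that $\chi(H)=1/|H|$ for finite $H$. Let $\sigma(m)$ be the sum of the divisors of $m$, and put $\nu_k=\prod_{p\mid m}\bigl(1+\leg{-k}{p}\bigr)$, with the Kronecker symbol.

\begin{theorem}\label{t:bi}
For $m>3$ and $H=H(\Bi)$ we have
\[
48\chi(H)=\begin{cases}
36\cdot2^\omega+8\nu_3+3\nu_4+6\nu_8-5\sigma(m)&\text{if }m\equiv1\pmod4,\\
36\cdot2^\omega+3\nu_4+6\nu_8-3\sigma(m)&\text{if }m\equiv2\pmod4,\\
12\cdot2^\omega+4\nu_3+6\nu_8-\sigma(m)&\text{if }m\equiv3\pmod4.
\end{cases}
\]
If $m>51$, then $-48\chi(H)\ge m-43$, with equality for every prime $m\equiv19\pmod{24}$, and every generating set of $\Bi$ has at least $(m+5)/48$ elements which are not reflections.
\end{theorem}

All three theorems follow from one formula. Let $\varepsilon_p(n)=(n,-m)_p$ be the Hilbert symbol. For odd $p\mid m$ and square-free $n$, it equals $\leg np$ if $p\nmid n$ and $\leg{mn/p^2}{p}$ if $p\mid n$. Call a square-free divisor $n$ of $D$, of either sign, \emph{admissible} if $\varepsilon_p(n)=1$ for all odd $p\mid n$. Let $R_m$ be the set of positive admissible numbers. We write $n_p$ for the largest power of $p$ dividing $n$. A condition in square brackets stands for $1$ if it holds and $0$ otherwise.

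For $S\subseteq R_m$ define $F(S)=-F_0+F_1+\dots+F_5$ as follows.
\begin{itemize}
\item $F_0=\sum_{d\in S}a(d)$, where $a(d)=2^{1-t}\prod_{p\mid D}\bigl((D/d)_p+\varepsilon_p(d)\bigr)$.
\item $F_1$ is the weighted number of ordered quadruples $(d_0,d_1,d_2,d_3)$ with $-d_0$ admissible, $d_1,d_2,d_3\in S$ and $d_0d_1d_2d_3\in\{m,4m,16m\}$. For odd $D$ the weight is $2$. For even $D$ it is $3$ if the product is $m$, and $1$ otherwise.
\item Let $S'$ consist of the $d\in S$ with $\leg{-3d}{p}=1$ for all $p>3$ which divide $m$ but not $d$. Then
\[
F_2=8\,[1\in S]\,\#\{d\in S':D/d\equiv1\bmod3\}+4\,[1\in S\text{ or }3\in S]\,[m\equiv3\bmod9]\,\#\{d\in S':3\nmid d\}.
\]
\item $F_3=3\,[1,2\in S]\,\#\{d\in S:\leg{-d}{p}=1\text{ for all odd }p\text{ which divide }m\text{ but not }d\}$.
\item $F_4=\kappa\,[1\in S]\,[\leg{-2}{p}=1\text{ for all odd }p\mid m]$, where $\kappa=12$ for odd $D$ and $\kappa=6+2\,[2\in S]$ for even $D$.
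\item $F_5=12\,\#\{\{d,d'\}\subseteq S:dd'=D\}+24\,\#\{\{d,d'\}\subseteq S:4dd'=D\}$.
\end{itemize}
Let $W_S$ be the normal subgroup of $\hBi$ generated by the reflections with norms in $S$.

\begin{theorem}\label{t:form}
Let $m\ne1,3$. Then $S(\hBi)=R_m$, and for every non-empty $S\subseteq R_m$,
\[
48\,\chi\bigl(\hBi/W_S\bigr)=F(S).
\]
For $\Gamma$ as in Theorem~\ref{t:inter} this gives $48\chi(H(\Gamma))=[\hBi:\Gamma]\,F(S(\Gamma))$.
\end{theorem}

\section{The lattice of Hermitian matrices and its roots}\label{s:lat}

Let $L$ be the lattice of matrices $x=\left(\begin{smallmatrix}a&b\\\bar b&c\end{smallmatrix}\right)$ with $a,c\in\Z$ and $b\in O_m$. Put
\[
q(x)=-\det x=b\bar b-ac,\qquad (x,y)=q(x+y)-q(x)-q(y).
\]
Then $L=U\perp O_m$, where $U$ is a hyperbolic plane. It is an even lattice of signature $(3,1)$ and determinant $-D$. We write $L_p=L\otimes\Z_p$.

From now on $G=\hBi$. By \cite{Vin}, this is the group of all isometries of $L$ preserving the cone of positive definite matrices, and $[G:\Bi]=2^{t-1}$. Hence $[G:\PSL(O_m)]=2^{t+1}$.

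The subgroup $\PSL(O_m)$ is the kernel of the spinor norm on $\mathrm{SO}(L)$ \cite[Theorem 2.1]{JM}. It therefore contains any product of an even number of reflections whose norms multiply to a square. For $\PSL(O_m)\le\Gamma\le G$ it follows that $\Gamma_r=W_{S(\Gamma)}$, and that
\begin{equation}\label{closed}
d_1,d_2,d_3\in S(\Gamma),\quad d\in S(G),\quad dd_1d_2d_3\text{ a square}\quad\Longrightarrow\quad d\in S(\Gamma).
\end{equation}

The determinant of an even lattice of rank $4$ is $0$ or $1$ modulo $4$. Since $-D$ is a fundamental discriminant,
\begin{equation}\label{max}
\text{no even $\Z_p$-lattice of rank $4$ has determinant $-D/p^2$.}
\end{equation}
In particular, an even lattice of rank $4$ and determinant $-D$ is maximal at every prime.

A \emph{root} is a primitive vector $e\in L$ with $q(e)\ne0$ and $(e,L)\subseteq q(e)\Z$. The last condition says that the reflection $r_e$ in $e$ preserves $L$. Roots have positive norm $q(e)$ unless the contrary is stated.

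\begin{lemma}\label{l:root}
The norm of a root, of either sign, is a square-free divisor of $D$. If $q(x)=d$ is a square-free divisor of $D$, then $x$ is a root if and only if $d$ divides $a$ and $c$.
\end{lemma}

\begin{proof}
If $p^2\mid q(e)$, then $L+\Z e/p$ is even, contrary to \eqref{max}. The class of $e/q(e)$ in $L^*/L$ has order $|q(e)|$, so $q(e)\mid D$. The condition $d\mid a,c$ is clearly necessary. If it holds, then $d\mid b\bar b$, so $b$ lies in the self-conjugate ideal of norm $|d|$. Then $d$ divides the trace of every multiple of $b$, and $x$ is a root.
\end{proof}

\begin{lemma}\label{l:genus}
Let $L'$ be an even lattice of signature $(3,1)$ and determinant $-D$. For each odd $p\mid m$ let $\Z_pv_p$ be an orthogonal summand of $L'_p$ with $p\mid q(v_p)$. Then $L'\cong L$ if and only if $\varepsilon_p(q(v_p))=1$ for all these $p$.
\end{lemma}

\begin{proof}
The lattice $L'_p$ determines, and is determined by, the class of $q(v_p)$ modulo squares of units. For $L$ this is the class of $m$, which is the one with $\varepsilon_p=1$. So the condition says that $L'_p\cong L_p$ for all odd $p$. By the product formula for Hasse invariants, the quadratic spaces then agree at $2$ as well. Maximal lattices in a $2$-adic space are isometric \cite[91:2]{OM}, so $L'$ is in the genus of $L$. Finally, an even indefinite lattice of rank $4$ whose discriminant group is generated by two elements is alone in its genus \cite[Corollary 1.13.3]{Nik79}.
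\end{proof}

\begin{lemma}\label{l:angles}
In $L$, a root system of type $B_2$ has norms $1$ and $2$, and one of type $A_3$ has norm $1$. A root system of type $A_2$ either has norm $1$, or has norm $3$ and lies in a system $G_2$ with norms $1$ and $3$.
\end{lemma}

\begin{proof}
The norms in $B_2$ are $d$ and $2d$, so $d$ is odd. If $p\mid d$, two orthogonal roots of norm $d$ split off $L_p$ and $p^2\mid D$, which is impossible.

Let $e,e'$ be simple roots of $A_2$, of norm $d$. If $p\mid d$ and $p\ne3$, their span splits off $L_p$, and dividing the form on this summand by $p$ contradicts \eqref{max}. So $d=1$ or $3$. If $d=3$, then $e/3$ and $e'/3$ generate the same subgroup of $L^*/L$, so one of $(e\pm e')/3$ lies in $L$. As $q(e+e')=3$, it is $(e-e')/3$, which has norm $1$. This produces $G_2$. No root system of rank $3$ contains both $G_2$ and $A_3$, which proves the claim about $A_3$.
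\end{proof}

\section{Reflection subgroups and Euler characteristics}\label{s:top}

Fix a non-empty $S\subseteq S(G)$ and put $W=W_S$. By a mirror we mean a mirror of $W$. Let $P$ be a chamber of $W$, and let $H\cong G/W$ be its stabiliser in $G$.

Remove from $\Hy^3$ a $G$-invariant family of open horoballs with disjoint closures, centred at the cusps, and call the remainder $X$. For a primitive isotropic $u\in L$ and a root $e$, the number $|(e,u)|/\sqrt{q(e)}$ is either $0$ or at least $1$. We can therefore take the horoballs so small that a mirror meets the closure of one only if it passes through its centre. Then $P_0=P\cap X$ is a deformation retract of $P$. It is a contractible $3$-manifold with non-empty boundary, on which $H$ acts properly and cocompactly.

\begin{proposition}\label{p:sign}
The group $H$ is finite if $\chi(H)>0$, infinite and virtually abelian if $\chi(H)=0$, and large if $\chi(H)<0$. It needs at least $1-\chi(H)$ generators.

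If $\chi(H)=0$, then $H$ preserves a geodesic when every cusp lies on two mirrors which intersect in $\Hy^3$, and preserves a horosphere otherwise.
\end{proposition}

\begin{proof}
Let $H'\le H$ be a torsion-free orientation preserving subgroup of finite index $k$, and put $M=P_0/H'$. Then $k\chi(H)=\chi(M)=\chi(\partial M)/2$. Being a contractible submanifold of $\Hy^3\cong\mathbb R^3$, the manifold $P_0$ is irreducible, and hence so is $M$.

The manifold $M$ is homotopy equivalent to a finite $2$-complex, so $H'$ has a presentation of deficiency $1-\chi(M)$. If $\chi(H)<0$, the deficiency is at least $2$, and such groups are large \cite{BP}. If $H$ has $n$ generators, Schreier's inequality gives $1-k\chi(H)\le b_1(H')\le1+k(n-1)$. Thus $n\ge1-\chi(H)$.

If $\chi(H)>0$, some component of $\partial M$ is a sphere. Whenever there is such a component, $M$ is a ball and $H$ is finite.

Let $\chi(H)=0$. Then $H$ is infinite and $\partial M$ consists of tori. Take a component $T$ which meets the image of a facet of $P$. If $T$ is compressible, then $M$ is a solid torus and $H'\cong\Z$. Otherwise $A=\pi_1T\cong\Z^2$ is a parabolic group fixing a cusp $\xi$. As $P$ is $A$-invariant, no mirror passes through $\xi$, and the whole horosphere at $\xi$ is a component of $\partial P_0$. The $A$-invariant lift of $T$ is a different component. Their images in $\Hy^3/A\cong T^2\times\mathbb R$ are disjoint tori, each separating the two ends. The connected manifold $P_0/A$ has both in its boundary, so it lies between them and is compact. Hence $[H:A]<\infty$.

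An infinite virtually abelian discrete group preserves a horosphere if it contains a parabolic element, and a geodesic otherwise. Every cusp is $W$-equivalent to a cusp $\xi$ in the closure of $P$. The stabiliser $H_\xi$ acts cocompactly on the intersection of $P$ with the horosphere at $\xi$. This intersection is a chamber of the plane reflection group defined by the mirrors through $\xi$, and it is compact exactly when those mirrors are not all parallel. The last statement follows.
\end{proof}

Call a non-empty intersection of one or more mirrors a \emph{flat}. For a flat $Y$, let $G_Y$ be its stabiliser, and let $\mu(Y)$ be the number of elements of $W$ whose fixed point set is exactly $Y$.

\begin{proposition}\label{p:sum}
We have $\chi(H)=\sum_Y\mu(Y)\chi(G_Y)$, where $Y$ runs through the flats modulo $G$.
\end{proposition}

\begin{proof}
Triangulate $X$ invariantly under $G$, so that the mirrors cut out subcomplexes. Let $c(s)$ be the number of chambers containing a simplex $s$. The group $G$ permutes the chambers transitively and $P_0$ is contractible, so
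\[
\chi(H)=\sum_{s\subset P_0\bmod H}\frac{(-1)^{\dim s}}{|H_s|}=\sum_{s\bmod G}\frac{(-1)^{\dim s}c(s)}{|G_s|}.
\]
The number $c(s)$ is the order of the finite reflection group consisting of the elements of $W$ which fix $s$ pointwise. The fixed point set of a non-trivial element of this group is a flat, whence $c(s)=1+\sum_{Y\supseteq s}\mu(Y)$.

We substitute this and change the order of summation. The summand $1$ contributes $\chi(G)$, which vanishes because $X/G$ is finitely covered by a compact $3$-manifold bounded by tori. The orbit of $Y$ contributes $\mu(Y)\chi(G_Y)$, because $Y\cap X$ is contractible.
\end{proof}

\section{Finiteness of the list of candidates}\label{s:fin}

This section concerns only the arithmetic function $F$.

\begin{lemma}\label{l:rec}
Let $m\equiv3\pmod4$, and let $(d_0,\dots,d_3)$ be counted in $F_1$. Then exactly two of the numbers $(q_0,q_1,q_2,q_3)=(-d_0,d_1,d_2,d_3)$ are $3$ modulo $4$.
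\end{lemma}

\begin{proof}
Let $n$ of them be $3$ modulo $4$. Since $\prod q_i=-m$, the number $n$ is even. Admissibility says that $-\prod_{j\ne i}q_j$ is a square modulo each $p\mid q_i$. We multiply the corresponding Legendre symbols over all $i$ and $p$. Jacobi's reciprocity law gives $1=\leg{-1}{m}(-1)^{n(n-1)/2}$, so $n=2$.
\end{proof}

\begin{proposition}\label{p:list}
For $m\ne1,3$, we have $F(R_m)\ge0$ exactly for the $23$ values of $m$ in Table~\ref{tab1}.
\end{proposition}

\begin{proof}
Let $m>3$ and $S=R_m$. Put $\Pi_\pm=\prod(p\pm1)/2$, the product over the odd $p\mid m$. Let $\beta$ be the number of primes $p\equiv\pm3\pmod8$ dividing $m$; these are the odd $p\mid m$ with $\varepsilon_p(2)=-1$. We claim that
\[
F_0\ge\Lambda,\qquad F_1\le c_14^\omega,\qquad F_2+F_3+F_5\le c_22^\omega,\qquad F_4\le c_3,
\]
with the following values.
\[
\begin{array}{c|c|c|c|c|c}
m\bmod4&\beta&\Lambda&c_1&c_2&c_3\\\hline
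3&\text{any}&2\Pi_++2&3/2&14&12\\
1&0&8\Pi_++8&10&32&8\\
1&1&5\Pi_++\Pi_-+5&6&23&8\\
1&\ge2&5\Pi_++\Pi_-+5&9/2&23&8\\
2&0&14\Pi_++14&16&38&8\\
2&1&9\Pi_++3\Pi_-+5&10&23&8\\
2&\ge2&9\Pi_++3\Pi_-+5&7&23&8
\end{array}
\]
The bound for $F_4$ is clear. In $F_0$ we keep the terms $d=1$ and $d=m$. For even $D$ we also keep $d=2$, and if moreover $\beta=0$, the term $d=2m$ or $m/2$.

For $F_1$, there are $4^\omega$ ways to distribute the odd primes among the $d_i$. If $D$ is odd, exactly one $d_i$ differs from the other three modulo $4$. By Lemma~\ref{l:rec} it is not $d_0$, which removes a quarter of the distributions.

If $D$ is even, we must also choose the parities of the $d_i$. For odd $m$ the total weight of the choices is $10$. It is at most $6$ if one parity is prescribed, and at most $4$ if two are. For even $m$ these numbers are $16$, $10$ and $6$. By admissibility, a prime with $\varepsilon_p(2)=-1$ prescribes the parity of the $d_i$ which it divides. Two such primes divide different $d_i$ in three quarters of the distributions. This gives $c_1$.

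For an odd $u\mid m$, the numbers $u$ and $2u$ together contribute at most $8$ to $F_2$, so $F_2\le8\cdot2^\omega$. For $m\equiv3,1,2\pmod4$ respectively, $F_3/2^\omega$ is at most $0,6,6$, and $F_5/2^\omega$ is at most $6,18,24$. The conditions for $d$ to occur in $F_3$ prescribe $\varepsilon_p(d)$ for every odd $p\mid m$. The same is true for $F_5$, since there $\varepsilon_p(d)=\varepsilon_p(d')$. So if $D$ is even and $\beta\ge1$, at most one of $u,2u$ occurs in each, and $F_3+F_5\le(3+12)2^\omega$. The claim is proved.

Thus $F(R_m)\ge0$ implies $\Lambda\le c_14^\omega+c_22^\omega+c_3$. This fails for $\omega\ge6$, where $\Pi_+\ge1008\cdot9^{\omega-5}$. Since $\Lambda$ increases with each prime, the remaining solutions are easily listed. For $\omega=1,2,3,4,5$ there are $15,30,24,9,0$ of them. Together with $m=2$ they form Tables~\ref{tab1} and~\ref{tab2}, whose entries are obtained directly from the definition of $F$.
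\end{proof}

\begin{table}[ht]
\caption{The $m\ne1,3$ with $F(R_m)\ge0$. The terms $F_i$ refer to $S=R=R_m$.}\label{tab1}
\small
$\begin{array}{r|l|rrrrrr|r|rrr}
m&R\setminus\{1,m\}&F_0&F_1&F_2&F_3&F_4&F_5&F(R)&F(\{1,m\})&F(R\setminus\{1\})&F(R\setminus\{m\})\\\hline
2&&14&16&8&6&8&24&48&48&-4&0\\
5&2&22&24&16&6&0&24&48&24&-4&0\\
6&2&26&28&8&6&8&24&48&24&-4&0\\
7&&10&6&16&0&0&12&24&24&-2&0\\
10&2&38&24&8&6&0&24&24&12&-8&-24\\
11&&14&6&8&0&12&12&24&24&-2&0\\
13&2&46&24&16&6&0&24&24&12&-8&-24\\
14&2,7&70&48&16&6&0&48&48&0&-4&0\\
15&&14&6&8&0&0&12&12&12&-2&-12\\
17&2,34&80&40&8&12&8&36&24&0&-16&-24\\
19&&22&6&16&0&12&12&24&24&-2&0\\
21&2,3&58&36&16&6&0&24&24&0&-8&-24\\
22&2&74&28&8&6&8&24&0&-12&-16&-48\\
23&&26&6&8&0&0&12&0&0&-2&-24\\
30&2,3,5&90&84&24&6&0&24&48&-18&-4&0\\
31&&34&6&16&0&0&12&0&0&-2&-24\\
33&2,6,11&88&52&16&12&8&24&24&-18&-12&-24\\
34&2,17&140&64&8&12&8&48&0&-36&-28&-48\\
35&&26&6&8&0&0&12&0&0&-2&-24\\
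39&3,13&48&24&24&0&0&24&24&0&-4&0\\
43&&46&6&16&0&12&12&0&0&-2&-24\\
51&&38&6&8&0&12&12&0&0&-2&-24\\
55&5,11&56&24&8&0&0&24&0&-12&-8&-24
\end{array}$
\end{table}

\begin{table}[ht]
\caption{The other $56$ candidates, with $S=R_m$.}\label{tab2}
\footnotesize\setlength\arraycolsep{4pt}
$\begin{array}{r|rrr||r|rrr||r|rrr||r|rrr}
m&F_0&F_1&-F&m&F_0&F_1&-F&m&F_0&F_1&-F&m&F_0&F_1&-F\\\hline
26&86&24&24&102&250&28&168&255&162&42&84&510&830&168&600\\
42&98&36&24&105&188&96&48&273&472&84&336&546&866&156&672\\
57&160&52&48&110&238&48&144&285&470&84&336&570&942&168&696\\
65&176&48&72&111&120&24&48&330&458&84&336&595&310&42&240\\
66&202&76&48&114&298&76&144&345&576&84&432&714&1174&192&936\\
69&182&60&72&115&74&6&48&357&566&120&408&1155&442&66&348\\
70&158&48&72&119&74&6&48&385&556&72&432&1365&1270&144&1080\\
77&190&60&72&123&86&6&48&390&642&132&432&1785&1812&168&1560\\
78&182&48&96&138&382&96&216&399&264&36&180&1995&542&6&516\\
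85&166&24&96&143&86&6&60&429&614&84&480&2145&2184&216&1896\\
87&62&6&36&165&250&60&144&435&238&6&204&2310&2414&288&2064\\
91&58&6&24&195&98&6&72&455&242&42&180&2415&826&42&756\\
93&226&36&144&210&370&132&192&462&726&120&552&2730&2566&216&2280\\
95&88&24&24&231&98&6&72&483&194&6&168&3570&3134&216&2856
\end{array}$
\end{table}

We illustrate the evaluation with $m=33$. The admissible numbers are $\pm1,\pm2,6,11,33,-3,-22,-66$. For $d=1,2,6,11,33$ we get $a(d)=60,15,5,3,5$, so $F_0=88$. Up to the order of $d_1,d_2,d_3$, the quadruples are
\begin{gather*}
(1,1,1,33),\ (2,1,2,33),\ (1,2,2,33),\ (66,1,1,2),\ (66,2,2,2),\ (3,1,1,11),\\
(3,2,2,11),\ (2,1,6,11),\ (1,2,6,11),\ (22,1,1,6),\ (22,2,2,6),
\end{gather*}
so $F_1=9+6+3+3+1+9+3+6+6+3+3=52$. Next, $F_2=16$ comes from $d=6,33$, and $F_3=12$ comes from $d=2,6,11,33$. With $F_4=8$ and $F_5=24$ we obtain $F=24$. By Theorem~\ref{t:form} this means that $|H|=2$, in agreement with the symmetry of the Coxeter diagram of $\widehat{Bi}(33)$ found in \cite{BM}.

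\section{Technical lemmas}\label{s:tech}

We now evaluate the sum in Proposition~\ref{p:sum}, assuming that $m\ne1,3$.

\begin{lemma}\label{l:planes}
We have $S(G)=R_m$, and the planes contribute $-F_0/48$.
\end{lemma}

\begin{proof}
Let $d>0$ be a square-free divisor of $D$. If $Y$ is the plane orthogonal to a root $e$, then $G_Y=\langle r_e\rangle\times G_e$, so $\chi(G_Y)=-\operatorname{area}(Y/G_e)/4\pi$. For a mirror, $\mu(Y)=1$.

Since $L$ is alone in its genus, Siegel's theorem on representations by indefinite forms \cite{Sie} (see also \cite{ERS}), applied with the local conditions which define a root, states that
\[
\sum_e\operatorname{area}(Y/G_e)=4\pi\cdot\frac{2d}{\sqrt D}\cdot\operatorname{vol}(\Hy^3/G)\prod_p\delta_p .
\]
Here $e$ runs through the roots of norm $d$ modulo $G$, and
\[
\delta_p=\lim_{k\to\infty}p^{-3k}\,\#\{x\in L/p^kL:\ q(x)\equiv d\bmod p^k,\ \ d_p\mid a,\ d_p\mid c\}.
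\]
In the archimedean factor, $4\pi$ is the ratio of the volumes of $\mathrm{SO}(3)$ and $\mathrm{SO}(2)$. The number $2d/\sqrt D$ compares the measure $dx/dq$ on $q=d$, where $L$ has covolume $1$, with the standard measure on the unit hyperboloid.

Let $\psi=\leg{-D}{\cdot}$. For $p\nmid D$ the quadric $q=d$ is smooth modulo $p$ and has $p^3-\psi(p)p$ points. Hence $\prod_{p\nmid D}\delta_p=L(2,\psi)^{-1}$. For $p\mid D$, the norm map pushes the Haar measure of $O_m\otimes\Z_p$ to the measure with density $1+\varepsilon_p$ on $\Z_p$. Therefore
\[
\delta_p=d_p^{-2}\int_{\Z_p^2}\bigl(1+\varepsilon_p(d)\,\varepsilon_p(1+d\,yz)\bigr)\,\mathrm dy\,\mathrm dz=d_p^{-2}\Bigl(1+\frac{\varepsilon_p(d)}{(D/d)_p}\Bigr).
\]
Indeed, $\varepsilon_p$ has conductor $D_p$, so the integral of $\varepsilon_p(1+d\,yz)$ over $z$ is $1$ for $y\in(D/d)\Z_p$ and $0$ otherwise.

By Humbert's formula \cite{EGM}, the covolume of $\PSL(O_m)$ is $D^{3/2}\zeta(2)L(2,\psi)/4\pi^2$. Thus $\operatorname{vol}(\Hy^3/G)=2^{-t}D^{3/2}L(2,\psi)/48$, and
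\[
\sum_e\chi(G_Y)=-\frac{2^{1-t}}{48}\,dD\prod_{p\mid D}\delta_p=-\frac{a(d)}{48}.
\]
As $r_ee=-e$, orbits of roots correspond bijectively to orbits of planes. Finally, $a(d)\ne0$ exactly when $d$ is admissible, so $S(G)=R_m$ by Lemma~\ref{l:root}.
\end{proof}

Next we describe the cusps. A primitive isotropic $u\in L$ satisfies $(u,L)=\Z$ by \eqref{max}, so it gives a splitting $L=U\perp M$. The $G$-orbits of cusps thus correspond to the isometry classes of lattices $M$ in the genus of $O_m$. By Gauss's principal genus theorem, these are the squares in the class group of $K_m$, taken up to inversion. The stabiliser of the cusp acts on a horosphere as the affine group $M\rtimes\mathrm O(M)$. Each of its reflections has the same norm as its linear part.

\begin{lemma}\label{l:lines}
The lines contribute $F_5/48$.
\end{lemma}

\begin{proof}
A line $Y$ which is a flat corresponds to a rational subspace of signature $(1,1)$. If this subspace is anisotropic, then $G_Y$ is virtually $\Z$ and $\chi(G_Y)=0$. Otherwise both ends of $Y$ are cusps and $G_Y$ is finite. The contribution is therefore
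\[
\frac12\sum_{(Y,\xi)}\frac{\mu(Y)}{|G_Y\cap G_\xi|},
\]
where the sum is over the orbits of pairs consisting of such a line and one of its ends.

Fix a cusp $\xi$ with lattice $M$. As $m\ne1,3$, we have $\mathrm{SO}(M)=\{\pm1\}$. So $M$ has either no roots or two orthogonal pairs $\pm e,\pm e'$, say of norms $d,d'$. Lines end at $\xi$ only in the second case, and only when $d,d'\in S$. Each of them has $\mu(Y)=1$ and $|G_Y\cap G_\xi|=4$. There are two possibilities.
\begin{itemize}
\item $M=\Z e+\Z e'$ and $4dd'=D$. The affine group is $*2222$. There are four orbits of lines, which contribute $1/2$.
\item $M=\Z e+\Z(e+e')/2$ and $dd'=D$. The affine group is $2{*}22$. There are two orbits of lines, which contribute $1/4$.
\end{itemize}
Conversely, each pair $\{d,d'\}$ counted in $F_5$ defines one such even lattice $M$; note that $dd'=D$ implies $4\mid d+d'$. By Lemma~\ref{l:genus} we have $U\perp M\cong L$.
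\end{proof}

\begin{lemma}\label{l:points}
The points contribute $(F_1+F_2+F_3+F_4)/48$.
\end{lemma}

\begin{proof}
Consider ordered triples $(e_1,e_2,e_3)$ of roots of the following kinds.
\begin{itemize}
\item[I.] The roots are pairwise orthogonal and have norms in $S$.
\item[II.] We have $q(e_1)=q(e_2)=-(e_1,e_2)=1$ and $r_{e_1}r_{e_2}\in W$. The root $e_3$ is orthogonal to $e_1,e_2$ and has norm in $S$.
\item[III.] (Only if $1,2\in S$.) The triple is of kind I, $q(e_1)=q(e_2)=1$, and $e_1+e_2$ is a root.
\item[IV.] (Only if $1\in S$.) The roots have norm $1$, $(e_1,e_2)=(e_2,e_3)=-1$ and $(e_1,e_3)=0$.
\item[V.] (Only if $1,2\in S$.) The triple is of kind IV, and its reflections lie in a subgroup of $G$ of type $B_3$.
\end{itemize}
Each triple is orthogonal to a unique point $x\in\Hy^3$, and this point is a flat. For any point flat $x$, the number $\mu(x)$ is $|W_x|/2$ minus the number of reflections in $W_x$. Lemma~\ref{l:angles} gives the numbers of triples at $x$:
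\[
\begin{array}{c|c|ccccc}
W_x&\mu(x)&N_{\rm I}&N_{\rm II}&N_{\rm III}&N_{\rm IV}&N_{\rm V}\\\hline
3A_1&1&48&0&0&0&0\\
A_2+A_1&2&0&24&0&0&0\\
B_2+A_1&3&96&0&16&0&0\\
G_2+A_1&5&144&24&0&0&0\\
A_3&6&0&0&0&48&0\\
B_3&15&192&0&48&48&48
\end{array}
\]
In every row, $48\mu(x)=N_{\rm I}+4N_{\rm II}+3N_{\rm III}+6N_{\rm IV}+2N_{\rm V}$. The group $G$ acts freely on the triples. Hence
\[
48\sum_{x\bmod G}\frac{\mu(x)}{|G_x|}=n_{\rm I}+4n_{\rm II}+3n_{\rm III}+6n_{\rm IV}+2n_{\rm V},
\]
where $n_{\rm I},\dots,n_{\rm V}$ are the numbers of $G$-orbits of triples of each kind.

Let $e_0\in L$ be the primitive positive definite matrix representing $x$. The orbit of a triple is determined by the Gram matrix of $e_0,\dots,e_3$ together with the overlattice $L$ of $\bigoplus\Z e_i$. Conversely, an overlattice in which $e_0$ is primitive and $e_1,e_2,e_3$ are roots comes from an orbit exactly when it is isometric to $L$. So we count the even overlattices of determinant $-D$ and apply Lemma~\ref{l:genus}.

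\smallskip
\emph{Kind I.} Since $r_{e_0}=-r_{e_1}r_{e_2}r_{e_3}$, the vector $e_0$ is a root of negative norm. Put $q_i=q(e_i)$ and $d_i=|q_i|$; these are square-free divisors of $D$. We have $L\subseteq\frac12\bigoplus\Z e_i$, so $L$ is given by a binary code $C\subseteq\mathbb F_2^4$, whose words we regard as subsets of $\{0,1,2,3\}$.

Call a word $w$ \emph{good} if $4\mid\sum_{i\in w}q_i$. The lattice of a code is even exactly when all its words are good, and then the $e_i$ are primitive and are roots. The determinant condition is $16d_0d_1d_2d_3=D|C|^2$. The condition of Lemma~\ref{l:genus} is that all $q_i$ be admissible. There are three cases.
\begin{itemize}
\item $D$ is odd. Then $\prod d_i=m$ and $|C|=4$. By Lemma~\ref{l:rec}, the non-zero good words are the full word and the four pairs with $q_i\not\equiv q_j\pmod4$. They form two codes of order $4$.
\item $D$ is even and $\prod d_i=m$. Then $|C|=2$. If $m$ is odd, one $q_i$ differs from the other three modulo $4$, and the non-zero good words are the three pairs containing $i$. If $m$ is even, three of the $q_i$ are odd. Each pair of them gives one good word, after adding the fourth index if necessary. In both situations there are three codes.
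\item $D$ is even and $\prod d_i=4m$ or $16m$. Then two, three or four of the $q_i$ are even, and the good words form a group of order $4$, $4$ or $8$ respectively. This is the required order, so there is one code.
\end{itemize}
Hence $n_{\rm I}=F_1$.

\smallskip
\emph{Kind III.} Here $D$ is even and $d_1=d_2=1$. If $d_3=d$, then $d_0$ is the square-free part of $md$. Thus $-d_0$ is admissible exactly when $\leg{-d}p=1$ for all odd $p$ dividing $m$ but not $d$. The vector $e_1+e_2$ is a root exactly when $C$ is invariant under the transposition $(1\,2)$. In each of the last two cases above, exactly one code is invariant. Hence $3n_{\rm III}=F_3$.

\smallskip
\emph{Kind II.} Put $q(e_3)=d$ and $q(e_0)=-k$. The span of $e_1,e_2$ splits off $L_p$ for $p\ne3$, and $e_3$ splits off for $p\ne2$. So $L$ is obtained from $\bigoplus\Z e_i$ by possibly adjoining $(e_0+e_3)/2$, and possibly adjoining one of the two vectors $(e_1-e_2\pm e_0)/3$. If $g_2\in\{1,2\}$ and $g_3\in\{1,3\}$ are the corresponding indices, then
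\[
12dk=Dg_2^2g_3^2 .
\]
Exactly one value of $g_2$ works. If $4\mid D/d$, it is $g_2=1$, since $g_2=2$ would give $4\mid k$ and $q((e_0+e_3)/2)\notin\Z$. Otherwise the integrality of $k$ forces $g_2=2$, and then $k\equiv-D/d\equiv d\pmod4$, as required. For $p>3$, the condition of Lemma~\ref{l:genus} is automatic if $p\mid d$, and reads $\varepsilon_p(-k)=\leg{-3d}{p}=1$ if $p\nmid d$. So $d\in S'$.

If $g_3=3$, evenness requires $k\equiv3\pmod9$, that is, $D/d\equiv1\pmod3$. Lemma~\ref{l:genus} adds nothing at $3$, because $3\mid m$ then forces $3\mid d$. This gives two lattices, and $e_1-e_2$ is not a root in them.

If $g_3=1$, then $3\mid D/d$ and $e_1-e_2$ is a root of norm $3$. Lemma~\ref{l:genus} requires $\varepsilon_3(3)=1$, that is, $m\equiv3\pmod9$. This gives one lattice.

The rotation $r_{e_1}r_{e_2}$ lies in $W$ exactly when $1\in S$, or when $3\in S$ and $e_1-e_2$ is a root. Hence $4n_{\rm II}=F_2$.

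\smallskip
\emph{Kinds IV and V.} Put $q(e_0)=-k$. The group $A_3^*/A_3$ is cyclic of order $4$. Modulo $\Z$, the form $q$ takes the value $3/8$ on its generators and $1/2$ on its element of order $2$. The index $g$ of $A_3\perp\Z e_0$ in $L$ divides $4$, and $8k=Dg^2$. The even overlattices are as follows.
\begin{itemize}
\item For $g=1$ there is one, provided that $m$ is even.
\item For $g=2$ there is one, provided that $k\equiv2\pmod4$, that is, $m\equiv1\pmod4$.
\item For $g=4$ there are two, provided that $k\equiv6\pmod{16}$, that is, $m\equiv3\pmod8$.
\end{itemize}
Lemma~\ref{l:genus} requires $\varepsilon_p(-k)=\leg{-2}p=1$ for all odd $p\mid m$, and this already excludes $m\equiv7\pmod8$. The group of type $A_3$ extends to one of type $B_3$ exactly when $r_{e_0}$ preserves $L$, that is, when $g\le2$. Hence $6n_{\rm IV}+2n_{\rm V}=F_4$.
\end{proof}

\section{Proofs of the theorems}\label{s:proofs}

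Theorem~\ref{t:form} follows from Proposition~\ref{p:sum}, Lemmas~\ref{l:planes}--\ref{l:points}, and the equality $\Gamma_r=W_{S(\Gamma)}$.

\begin{proof}[Proof of Theorem~\ref{t:bi}]
Take $S=\{1,m\}$. For $m\equiv1,2,3\pmod4$, the number $2^{t-1}a(1)$ equals $5\sigma(m)$, $3\sigma(m)$, $\sigma(m)$ respectively. We have $F_2=8+8\nu_3/2^\omega$ and $F_3=0$. The remaining terms are
\[
\begin{array}{c|cccc}
&a(m)&F_1&F_4&F_5\\\hline
D\text{ odd}&2&6&12\nu_8/2^\omega&12\\
D\text{ even}&5&9+3\nu_4/2^\omega&6\nu_8/2^\omega&24
\end{array}
\]
We multiply by $[G:\Bi]=2^{t-1}$ and note that $\nu_3=0$ for even $m$. This gives the formula.

Now let $m>51$. If $m\not\equiv3\pmod4$, the positive terms total at most $53\cdot2^\omega$. The subtracted term is at least $5m$ for odd $m$, and at least $9m/2$ for even $m$. The inequality follows from $m>51$ when $\omega\le2$. When $\omega\ge3$ it follows because the odd part of $m$ is at least $105\cdot11^{\omega-3}$.

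For $m\equiv3\pmod4$ we must show that
\[
\sigma(m)-m+43\ge12\cdot2^\omega+4\nu_3+6\nu_8 .
\]
The right side is at most $22\cdot2^\omega$. For prime $m$ the left side is $44$, and equality holds exactly when $m\equiv19\pmod{24}$. For $\omega=3$ we have $\sigma(m)-m\ge141$, the minimum being at $m=195$. For $\omega\ge4$ we have $\sigma(m)-m\ge1149\cdot3^{\omega-4}$. Both bounds suffice.

For $m=pp'$ we need $p+p'\ge4+4\nu_3+6\nu_8$, which is clear if $p+p'\ge44$. If $\nu_8=0$, then either $p+p'\ge20$, or $m=55$ and $\nu_3=0$. If $\nu_8\ne0$ and $p+p'<44$, then $m=17p$ with $p\ge11$, and $\nu_3=0$. The inequality holds in each case.

The elements of a generating set of $\Bi$ which are not reflections project to generators of $H$. The last assertion therefore follows from Proposition~\ref{p:sign}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:class} and~\ref{t:inter}]
The group $H(\Gamma)$ has finite index in $G/W_S$, where $S=S(\Gamma)$. So the type of $\Gamma$ depends only on $m$ and $S$.

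For $m=1$ and $3$, the group $G$ is the tetrahedral Coxeter group $[3,4,4]$ and $[3,3,6]$ respectively \cite{Bia,Sha}. By Lemma~\ref{l:angles}, the simple roots have norms $1,1,2,1$ and $1,1,1,3$. Those with norms outside a non-empty $S$ generate a finite group, so $G/W_S$ is finite.

Let $m\ne1,3$. By Theorem~\ref{t:form} and Proposition~\ref{p:sign}, the group $G/W_S$ is finite, infinite virtually abelian or large according as $F(S)$ is positive, zero or negative. Enlarging $S$ replaces this group by a quotient. Hence if $F$ is negative on a set, it is negative on all its non-empty subsets. By Proposition~\ref{p:list} we may therefore assume that $m$ occurs in Table~\ref{tab1}, which gives the sign of $F$ for $S=R_m$ and $S=\{1,m\}$.

Suppose that $S$ is another set satisfying \eqref{closed}, and that $F(S)\ge0$. Then $1\in S$, since $F(R_m\setminus\{1\})<0$ throughout the table.

If $m\notin S$, the last column leaves $m=2,5,6,7,11,14,19,30,39$, with $F(R_m\setminus\{m\})=0$.
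\begin{itemize}
\item For $m=2,7,11,19$ we get $S=\{1\}$.
\item For $m=5,6$ we get $S=\{1,2\}$, because $F(\{1\})=-12$.
\item For $m=14,30,39$ the set $R_m\setminus\{m\}$ violates \eqref{closed}, so a further element $d>1$ must be removed. In increasing order of $d$, the resulting values of $F$ are $-36,-48$ for $m=14$; $-36,-48,-48$ for $m=30$; and $-24,-24$ for $m=39$. These $m$ are thus excluded.
\end{itemize}

If $m\in S$, then \eqref{closed} and the second column of the table leave only $S=\{1,d,m\}$ with $m=21,30,33$:
\[
\begin{array}{c|rr|rrr|rrr}
m&21&21&30&30&30&33&33&33\\
d&2&3&2&3&5&2&6&11\\\hline
F(S)&12&0&-12&-24&-12&-12&-12&-12
\end{array}
\]

It remains to determine the type when $F(S)=0$. We use the last part of Proposition~\ref{p:sign} and the description of the cusps in Section~\ref{s:tech}. The cusp with $M=O_m$ has two directions of reflections, of norms $1$ and $m$. If $m\notin S$, only one of them belongs to $W_S$. Then $\Gamma$ is quasi-reflective, and $H(\Gamma)$ is virtually cyclic, as it preserves a strip in a horosphere.

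Now let $1,m\in S$. For $m=21,22,35,43,51$ every square in the class group is trivial. There is no other orbit of cusps, so the type is loxodromic.

For $m=23,31$ the class group has order $3$. There is a cusp without mirrors, so $\Gamma$ is quasi-reflective.

For $m=14,17,34,39,55$ the class group is cyclic of order $4$, and there is exactly one more orbit of cusps. Its pair of norms is $\{2,7\}$, $\{2,34\}$, $\{2,17\}$, $\{3,13\}$, $\{5,11\}$ respectively. Hence $Bi(14)$, $Bi(17)$ and $Bi(39)$ are quasi-reflective, while $\widehat{Bi}(34)$ and $\widehat{Bi}(55)$ are of loxodromic type. This accounts for all the zeros of $F$ found above.
\end{proof}

\end{document}
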